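\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Least attainable uncertainty of time dependent Hamiltonian systems:\\
an exact formula and a sharp logarithmic law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oscillator with time-dependent mass and frequency can keep
$\Delta Q\,\Delta P=\hbar/2$ only if $m\omega$ is constant. For arbitrary $m$ and
$\omega$ we find the exact value that replaces $\hbar/2$. Up to the first focal time
it never exceeds $\hbar/\sqrt3$. For $n$ coupled oscillators we give a necessary and
sufficient criterion of bounded uncertainty. We also show that the worst case at the
focal time is $(2\hbar/\pi^2)\ln n+O(\hbar)$. It is bounded in $n$ below this
threshold and exponential in $n$ above it.

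\medskip
PACS: 03.65.-w; 03.65.Db; 42.50.Dv
\end{abstract}

\section{Introduction}

We ask how small the uncertainty product of a system of oscillators with variable
parameters can be kept throughout a given interval of time $I$, finite or infinite.
The Hamiltonian is
\begin{equation}
H(t)=\tfrac12P^T\mathsf m(t)^{-1}P+\tfrac12Q^T\mathsf k(t)Q ,\label{H}
\end{equation}
where $\mathsf m$ and $\mathsf k$ are continuous, positive definite $n\times n$
matrices. For $n=1$ we write $\mathsf m=m$, $\mathsf k=m\omega^2$. If $m$ is smooth,
the variances of the pure Gaussian states are then governed by the auxiliary equation
[\ref{lewis}]
\begin{equation}
\ddot\sigma+\Omega^2\sigma=\frac1{4\sigma^3},\qquad
\Omega^2=\omega^2-\frac{\dot M}2-\frac{M^2}4,\qquad M=\frac{\dot m}m,\label{aux}
\end{equation}
and
\begin{equation}
\Delta Q\,\Delta P=\frac\hbar2\Big[1+4\sigma^2\Big(\dot\sigma-\frac M2\sigma\Big)^2\Big]^{1/2}.
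\label{old}
\end{equation}

Landolfi, Ruggeri and Soliani [\ref{lrs}] showed that (\ref{old}) can stay at
$\hbar/2$ precisely when $m\omega$ is constant. Conditions for a constant
position-momentum correlation were later studied in [\ref{gl}], and the Kanai-Caldirola
oscillator in [\ref{kim}]. Preferred states have been selected through uncertainty
[\ref{kimkim}] and through time-averaged energy [\ref{olb}]. For a single mode there
are upper bounds on the Bogolubov coefficients in terms of integrals of the driving
[\ref{visser}]. (For recent surveys see [\ref{dodonov}], [\ref{orl}].) We know of no
earlier determination of the optimum for general driving, or of its dependence on $n$.

Let $\Sigma_Q$, $\Sigma_P$ be the covariance matrices of positions and momenta, and
let $\spr$ denote the spectral radius. We put
\begin{equation}
u(t)=\frac2\hbar\big[\spr\,(\Sigma_Q(t)\Sigma_P(t))\big]^{1/2},\qquad
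U=\inf_{\rm states}\ \sup_{t\in I}u(t).\label{U}
\end{equation}
Thus $\hbar u/2$ is the largest product $\Delta Q_j\Delta P_j$ after a linear point
transformation that diagonalizes both matrices. The infimum runs over all states with
finite variances, pure or mixed. Let
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be the classical transfer
matrix from time $s$ to time $t$, and set
\begin{equation}
K=\sup_{s,t\in I}\max\{\spr(D^TA),\,\spr(B^TC)\}.
\end{equation}
We obtain three results.

\textit{i) One oscillator.} With $\kappa(s,t)=AD+BC$,
\begin{equation}
U^2=1+\sup\Big\{-\sum_{i,j=1}^3w_iw_j\,\kappa(t_i,t_j)\ :\ t_i\in I,\ w_i\in\mathbb R,\
\sum_i|w_i|=1\Big\}.\label{exact}
\end{equation}
When $U$ is finite it is attained by a pure Gaussian state. Moreover
\begin{equation}
K\le U^2\le\tfrac43K,\label{jung}
\end{equation}
and both constants are optimal. The criterion of [\ref{lrs}] is the case $U=1$.

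\textit{ii) Bounded uncertainty.} For every $n$ we have $K\le U^2$, and $U$ is finite
if and only if $K$ is finite.

\textit{iii) Worst driving.} For $I=[0,T]$ define the \textit{reduced phase} as the
least $\lambda$ such that
\begin{equation}
\int_0^Tq^T\mathsf k\,q\,dt\le\lambda^2\int_0^T\dot q^T\mathsf m\,\dot q\,dt
\quad\text{whenever }q(0)=0\text{ or }q(T)=0.\label{lam}
\end{equation}
For $n=1$ and constant $m\omega$ it equals $\frac2\pi\int\omega\,dt$, the phase of
[\ref{lrs}] divided by $\pi$. In general it reaches $1$ at the first focal time, when a
nonzero classical motion first has $q=0$ at one end and $p=0$ at the other. Let
$U_n(\lambda)$ be the supremum of $U$ over all systems (\ref{H}) with reduced phase at
most $\lambda$. Then $U_1(1)=2/\sqrt3$ and, for all $n$,
\begin{equation}
\frac4{\pi^2}\ln n-3\ \le\ U_n(1)\ \le\ \frac4{\pi^2}\ln n+17.\label{crit}
\end{equation}
On the two sides of the focal time,
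\begin{align}
\frac1\pi\ln\nu-1&\le U_n(\lambda)\le\frac4{\pi^2}\ln\nu+17 &&(0<\lambda\le1),\label{sub}\\
\tfrac12\lambda^{2n}&\le U_n(\lambda)\le e^{4n\lambda} &&(\lambda>1),\label{super}
\end{align}
where $\nu=\min\{n,(1-\lambda)^{-1}\}$. No restriction is placed on the size or the
speed of the variations of $\mathsf m$ and $\mathsf k$.

Section 2 turns (\ref{U}) into a question about classical time reversal. Section 3
derives the relations in \textit{i)} and \textit{ii)}, and Section 4 the upper bounds in
\textit{iii)}. The examples of Section 5 supply the lower bounds and the optimality of
(\ref{jung}). Section 6 is a discussion. Four operator estimates are proved in the
Appendix.

\section{The uncertainty product in terms of time reversal}

Put
\[
h=\diag(\mathsf k,\mathsf m^{-1}),\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The classical flow solves $\dot S=JhS$, with $S=1$ at a reference time. The matrix
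\begin{equation}
R_t=S(t)^{-1}\tau S(t)
\end{equation}
reverses the momenta of a motion at time $t$. It satisfies $R_t^2=1$ and
$R_t^TJR_t=-J$. We write $\Pi_t=(1+R_t)/2$ and
\begin{equation}
r=\inf_g\ \sup_{t\in I}\|R_t\|_g ,
\end{equation}
where $g$ runs over all inner products on $\mathbb R^{2n}$.

Let $\gamma$ be the full covariance matrix of a state in units of $\hbar/2$, so that
$\gamma(t)=S\gamma S^T$. Pure Gaussian states correspond to positive symplectic
matrices $\gamma$. By Williamson's theorem every covariance matrix dominates one of
these [\ref{simon}]. Since $u$ increases with $\gamma$, only pure Gaussian states are
needed in (\ref{U}).

For such a state $\gamma(t)^{-1}=J^T\gamma(t)J$, so the $QQ$ block of $\gamma(t)^{-1}$
is $\gamma_{PP}(t)$. In the inner product $g=\gamma^{-1}$ this gives
$\|\Pi_t\|^2=\spr(\gamma_{PP}(t)\gamma_{QQ}(t))$. In an orthonormal basis a projection
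has the form $\left(\begin{smallmatrix}1&X\\0&0\end{smallmatrix}\right)$. Its norm is
$(1+\|X\|^2)^{1/2}$, and the associated involution has norm
$\|X\|+(1+\|X\|^2)^{1/2}$. Hence
\begin{equation}
u(t)=\|\Pi_t\|=\|1-\Pi_t\|=\tfrac12\big(\|R_t\|+\|R_t\|^{-1}\big).\label{uR}
\end{equation}

An arbitrary inner product can be replaced by a symplectic one at no cost. Suppose that
$R_t^TgR_t\le\rho^2g$ for all $t$. Then $R_tg^{-1}R_t^T\le\rho^2g^{-1}$, and
$R_t^TJ=-JR_t$ shows that $g'=Jg^{-1}J^T$ obeys the same inequalities as $g$. The matrix
geometric mean is symmetric and monotone, and it commutes with congruence and inversion
[\ref{bhatia}]. So $g_0=g\#g'$ obeys them too. It also satisfies $Jg_0^{-1}J^T=g_0$,
which means that it is symplectic. We conclude that
\begin{equation}
U=\tfrac12\,(r+r^{-1}).\label{Ur}
\end{equation}

\section{The least uncertainty in terms of the transfer matrix}

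In the coordinates of time $s$, the upper left blocks of $\Pi_t$ and $1-\Pi_t$ are
$D^TA$ and $-B^TC$. Their spectral radii are those of $\Pi_s\Pi_t$ and
$\Pi_s(1-\Pi_t)$, which are at most $u(s)u(t)$ by (\ref{uR}). Thus $K\le U^2$ for every
$n$.

\subsection{An exact formula for one oscillator}

Let $n=1$ and $\Theta_t=S(t)^T\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)S(t)$.
A pure Gaussian state has $\det\gamma=1$, so
\begin{equation}
u(t)^2=1+\chi(t)^2,\qquad\chi(t)=\gamma_{QP}(t)=\tfrac12\tr(\Theta_t\gamma).
\end{equation}
The determinant is a quadratic form on the three-dimensional space of symmetric
$2\times2$ matrices. In the coordinates of time $s$ one computes
$\det(x\Theta_s+y\Theta_t)=-x^2-2\kappa(s,t)xy-y^2$. Therefore
\begin{equation}
\det\sum_iw_i\Theta_{t_i}=-\sum_{i,j}w_iw_j\,\kappa(t_i,t_j).\label{det}
\end{equation}
Let $\mathcal C$ be the convex hull of the matrices $\pm\Theta_t$, and let
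$d^2=\sup_{\mathcal C}\det\ge0$. If $\Theta\in\mathcal C$ has positive determinant, it
is definite, and the arithmetic-geometric mean inequality gives
$\frac12|\tr(\Theta\gamma)|\ge\sqrt{\det\Theta}$. Hence $\sup|\chi|\ge d$ in every pure
Gaussian state.

Conversely, let $d$ be finite. The open convex set
$\mathcal D=\{\Theta>0:\det\Theta>d^2\}$ does not meet $\mathcal C$. So there is a
symmetric $\gamma\ne0$ with
$\sup_{\mathcal C}\tr(\Theta\gamma)\le\inf_{\mathcal D}\tr(\Theta\gamma)$. The infimum
is finite only for $\gamma\ge0$, and then it equals $2d\sqrt{\det\gamma}$. Thus
\[
|\tr(\Theta_t\gamma)|\le2d\sqrt{\det\gamma}\qquad(t\in I).
\]
If $\gamma$ were singular, a nonzero motion would have $qp\equiv0$. Then $q^2$ would be
constant, so $p=0$ and $\omega^2q=0$, which is impossible. We may therefore normalize
$\det\gamma=1$, and this state has $\sup|\chi|\le d$. We have shown that $U^2=1+d^2$ and
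that the infimum is attained.

By Carath\'eodory's theorem, a point of $\mathcal C$ lies in a simplex with at most four
vertices $\pm\Theta_t$. If there are four and the point has positive determinant, we
scale it up until it meets a face, which does not lower the determinant. So three times
suffice, and (\ref{det}) yields the exact formula (\ref{exact}).

The upper bound in (\ref{jung}) follows as in Jung's theorem [\ref{jungref}]. Since
$AD-BC=1$, we have $1+|\kappa|=2\max\{|AD|,|BC|\}\le2K$. For $\sum|w_i|=1$ it follows
that
\[
1-\sum_{i,j}w_iw_j\kappa(t_i,t_j)\le2K\sum_{i\ne j}|w_iw_j|
=2K\Big(1-\sum_iw_i^2\Big)\le\tfrac43K .
\]

Finally, $\dot\gamma_{QQ}=2\chi/m$ and $\dot\chi=\gamma_{PP}/m-m\omega^2\gamma_{QQ}$.
So $\chi\equiv0$ is possible exactly when $m\omega=1/\gamma_{QQ}$ is constant, as found
in [\ref{lrs}].

\subsection{A criterion of bounded uncertainty for $n$ oscillators}

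Let $\mathsf Q_t$ and $\mathsf P_t$ be the upper and lower $n\times2n$ blocks of $S(t)$.
Then
\[
A=\mathsf Q_tJ\mathsf P_s^T,\qquad D^T=\mathsf Q_sJ\mathsf P_t^T,\qquad
\mathsf Q_tJ\mathsf P_t^T=1.
\]
Let a hat denote orthonormalization of the rows, and put
$\delta(t,s)=|\det(\hat{\mathsf Q}_tJ\hat{\mathsf P}_s^T)|$. The normalizing factors
cancel in
\begin{equation}
\frac{\delta(t,s)\,\delta(s,t)}{\delta(t,t)\,\delta(s,s)}=|\det(D^TA)|\le K^n.\label{cross}
\end{equation}
In the state $\gamma=1$ we have $\det(\gamma_{QQ}\gamma_{PP})=\delta(t,t)^{-2}$. All
eigenvalues of $\gamma_{QQ}\gamma_{PP}$ are at least $1$, so $u(t)\le1/\delta(t,t)$.

Suppose that $U=\infty$. Then $\delta(t_k,t_k)\to0$ along some sequence, and we may
assume that $\hat{\mathsf Q}_{t_k}\to\mathsf Q_*$ and
$\hat{\mathsf P}_{t_k}\to\mathsf P_*$. The columns of $J\mathsf Q_*^T$ span a Lagrangian
subspace, and so do those of $J\mathsf P_*^T$. Since $h>0$, a Lagrangian subspace
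carried by the flow meets a fixed one nontrivially only at isolated times: the crossing
form is definite, and regular crossings are isolated [\ref{rs}]. We can thus fix $s$ so
that $\mathsf P_sJ\mathsf Q_*^T$ and $\mathsf Q_sJ\mathsf P_*^T$ are both invertible.
The numerator in (\ref{cross}) then has a positive limit along $t_k$, while the
denominator tends to zero. Hence $K=\infty$, which completes the proof of \textit{ii)}.

\section{Upper bounds in terms of the reduced phase}

Let $I=[0,T]$, and let the reduced phase be at most $\lambda$. On
$\mathcal H=L^2(I;\mathbb R^{2n})$ define
\begin{equation}
(V_sx)(t)=h(t)^{1/2}J\int_s^th(t')^{1/2}x(t')\,dt',\qquad V=V_0.
\end{equation}
Then $V^*=V_T$ and $\tau V_s\tau=-V_s$. The norms of the two off-diagonal blocks of $V$
are the best constants in (\ref{lam}) for the two boundary conditions. So $\|V\|$ is the
reduced phase.

A constant point transformation changes neither $U$ nor the reduced phase. We use one to
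arrange $\int\mathsf k\,dt=\int\mathsf m^{-1}dt=:\bar h$. The operator $V-V^*$ has
kernel $h(t)^{1/2}Jh(t')^{1/2}$ and norm $\|\bar h\|$. Hence $\|\bar h\|\le2\lambda$ and
$\ell=\int\|h\|dt\le2\tr\bar h\le4n\lambda$. The kernel of $V$ is dominated by
$\|h(t)\|^{1/2}\|h(t')\|^{1/2}1_{t'<t}$, which is unitarily equivalent to integration on
$L^2(0,\ell)$. Therefore
\begin{equation}
\|V^k\|\le\min\{\lambda^k,\ (4n\lambda)^k/k!\}.\label{pow}
\end{equation}
In particular $F=(1+V)(1-V)^{-1}$ is well defined and invertible.

Let $E$ be multiplication by the indicator of $[0,s]$, and $E^\perp=1-E$. The range of
$E^\perp$ is invariant under $V$, that of $E$ is invariant under $V^*$, and
$V_s=V^*E+VE^\perp$. We embed phase space in $\mathcal H$ by
$(\iota z)(t)=h(t)^{1/2}S(t)z$. The equation of motion reads
$(1-V_s)\iota z=h^{1/2}S(s)z$. It follows that
\[
(1-V_s)\,\iota R_sz=\tau(1-V_s)\,\iota z=(1+V_s)\,\tau\iota z,
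\]
that is,
\begin{equation}
\iota R_s=\mathcal R_s\,\iota,\qquad\mathcal R_s=(F^*E+FE^\perp)\,\tau.\label{lift}
\end{equation}
The bracket is block diagonal, so $r\le\|F\|\le2e^{4n\lambda}-1$. With (\ref{Ur}) this
gives the upper bound in (\ref{super}).

From now on $\lambda\le1$. Then
\begin{equation}
W=\tfrac12(F+F^*)=(1-V^*)^{-1}(1-V^*V)(1-V)^{-1}\ge0.\label{W}
\end{equation}
If $\lambda<1$, the quadratic form $\langle F^{-1}x,x\rangle$ is positive definite.
Because $\tau F\tau=F^{-1}$, it is preserved by both $\mathcal R_0=F\tau$ and
$\mathcal R_T=F^*\tau$. So $\Pi_0$ and $\Pi_T$ are orthogonal projections for a common
inner product. The same applies to every subinterval, and hence $K=1$. Scaling $h$ and
passing to the limit extends this to $\lambda=1$. By (\ref{jung}),
\begin{equation}
U_1(1)\le2/\sqrt3.\label{one}
\end{equation}

To control all times at once we build a norm from the square root of $F$. This is
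suggested by Kato's theory of fractional powers of accretive operators, in which $1/2$ is
the critical exponent [\ref{kato}]. Put
\[
f(z)=\Big(\frac{1+z}{1-z}\Big)^{1/2},\qquad\Phi=f(V),\qquad Z=W^{1/2},
\]
so that $\Phi^2=F$ and $\tau\Phi=\Phi^{-1}\tau$. The Appendix shows that there is a
number
\begin{equation}
0<\Lambda\le\pi^{-1}\ln\nu+2.1\label{Lam}
\end{equation}
such that, for every $s$ and with $\beta^2=2\Lambda+2$,
\begin{gather}
\|ZEF^{-1}Z\|\le1,\qquad\|ZE\Phi^{-1}\|\le\beta,\qquad\|\Phi^{-1}E^\perp Z\|\le\beta,\label{e1}\\
\|E^\perp\Phi E\Phi^{-1}\|\le\frac{4\Lambda}\pi+\frac\pi2+1.\label{e2}
\end{gather}
We give $\mathcal H$ the Hilbert norm
\begin{equation}
|v|^2=\min\{\|x\|^2+\|y\|^2:\ v=\Phi x+Zy\},\label{norm}
\end{equation}
which does not depend on $s$.

Since $\tau W\tau=F^{-1}W(F^{-1})^*$, Douglas' lemma [\ref{douglas}] gives
$\tau Z=F^{-1}Z\mathcal O$ with $\|\mathcal O\|\le1$. Writing $\epsilon=1-2E$, we have
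$\mathcal R_s=(2WE+F\epsilon)\tau$. Therefore $\mathcal R_s(\Phi x+Zy)=\Phi x'+Zy'$,
where
\begin{equation}
\begin{pmatrix}x'\\y'\end{pmatrix}=
\begin{pmatrix}\Phi\epsilon\Phi^{-1}&\Phi\epsilon F^{-1}Z\\2ZE\Phi^{-1}&2ZEF^{-1}Z\end{pmatrix}
\begin{pmatrix}\tau x\\\mathcal Oy\end{pmatrix}.\label{block}
\end{equation}
The lower entries have norms at most $2\beta$ and $2$. As $E\Phi=E\Phi E$, the upper
left entry equals $\epsilon-2E^\perp\Phi E\Phi^{-1}$. Its norm is at most
$\alpha=8\Lambda/\pi+\pi+3$. For the remaining entry we use
$FE-EF=E^\perp FE=2E^\perp WE$, which gives
\[
\Phi\epsilon F^{-1}Z=\Phi^{-1}(2E^\perp-1)Z-4\,(\Phi^{-1}E^\perp Z)(ZEF^{-1}Z).
\]
By (\ref{e1}), used at time $s$ and at time $0$, its norm is at most $7\beta$. Pulling
(\ref{norm}) back through the injective map $\iota$, we obtain
\[
r^2\le\alpha^2+53\beta^2+4=\alpha^2+106\Lambda+110\le(\alpha+21)^2.
\]
Hence $r\le(8/\pi^2)\ln\nu+33$. By (\ref{Ur}), this proves the upper bounds in
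(\ref{crit}) and (\ref{sub}).

\section{Examples of exactly solvable systems reaching the bounds}

\begin{description}
\item[Case I)] \underline{The Kanai-Caldirola oscillator}
\end{description}

Let $m=m_0e^{Mt}$, with $M$ and $\omega$ constant. Then
$BC=-\omega^2\Omega^{-2}\sin^2\Omega(t-s)$. If $\Omega^2>0$ and $I$ is longer than
$\pi/2\Omega$, we get $K\ge\omega^2/\Omega^2$. On the other hand, the constant solution
$\sigma^2=1/2\Omega$ of (\ref{aux}) has $u=\omega/\Omega$. Thus
$U^2=K=\omega^2/\Omega^2$, and the left inequality in (\ref{jung}) is an equality. This
is the value singled out in [\ref{kim}]. If $\Omega^2\le0$ and $I$ is infinite, no state
has bounded uncertainty.

\begin{description}
\item[Case II)] \underline{A chain whose springs and masses act in turn}
\end{description}

Let $N=2n+1$ and $z=(q,p)$. Define $a_1,\dots,a_N\in\mathbb R^{2n}$ by
\[
a_{2i-1}\cdot z=q_i-q_{i-1},\qquad a_{2i}\cdot z=p_i,\qquad q_0=q_{n+1}=0.
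\]
With $[x,y]=x^TJy$ we have $[a_j,a_{j+1}]=1$, and $[a_j,a_k]=0$ for $|j-k|\ne1$. Take
\begin{equation}
h(t)=\lambda\,a_ja_j^T\qquad(j-1<t<j,\quad j=1,\dots,N).\label{chain}
\end{equation}
This is a limit of systems (\ref{H}); the passage to the limit is justified below. The
operator $V$ maps $e_j=1_{(j-1,j)}a_j/|a_j|$ to $-\lambda e_{j+1}$, with $e_{N+1}=0$, and
vanishes on the orthogonal complement of these vectors. So $\|V\|=\lambda$.

The transposed propagator of the $j$th step is $x\mapsto x-\lambda[a_j,x]a_j$. (For
$\lambda=1$ these are the transvections familiar from braid monodromy [\ref{acampo}].)
The vectors $v_j=S(j-1)^Ta_j$ obey $v_1=a_1$ and $v_{j+1}=a_{j+1}-\lambda v_j$. They span
$\mathbb R^{2n}$, and induction on $k$ gives
\begin{equation}
[v_j,v_k]=(-\lambda)^{k-j-1}\qquad(j<k).\label{br}
\end{equation}
Put $X_j=(-1)^jR_j^T$ and $G_jx=[v_j,x]v_j$. Since $\tau a_j=(-1)^{j-1}a_j$, conjugating
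$\tau$ by the $j$th transvection adds $2\lambda(-1)^{j-1}[a_j,\cdot\,]a_j$ to it. Hence
\begin{equation}
X_0=\tau,\qquad X_j+X_{j-1}=-2\lambda G_j.\label{jump}
\end{equation}

Now approximate (\ref{chain}) in $L^1$ by smooth, positive definite, block diagonal
matrices. The propagators converge. The reduced phases converge too, because $h^{1/2}$
converges in $L^2$. After rescaling by factors tending to $1$, they equal $\lambda$.

Fix $\rho>1$ with $\frac12(\rho+\rho^{-1})>U_n(\lambda)$. By (\ref{Ur}), each
approximating system has an inner product in which its matrices $X_j$ have norm at most
$\rho$. Normalize these inner products to unit trace and take a limit point $g\ge0$.
Then $X_j^TgX_j\le\rho^2g$, so the kernel of $g$ is invariant under all the $G_j$. If it
were nonzero it would contain one $v_j$, hence all of them by (\ref{br}), contrary to
$\tr g=1$. So there is an inner product in which
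\begin{equation}
\|X_j\|\le\rho\quad(0\le j\le N),\qquad\|G_j\|\le\rho/\lambda\quad(1\le j\le N).\label{hyp}
\end{equation}
By Section 2 it may be taken symplectic. It remains to bound $\rho$ from below.

The product $G_1G_N$ has the eigenvalue $-\lambda^{2N-4}$. Hence $\rho\ge\lambda^{2n}$,
which proves the lower bound in (\ref{super}).

Next let $\lambda\le1$. In a symplectic inner product $\|G_j\|=\|v_j\|^2$. By Hilbert's
inequality [\ref{hlp}], the matrix with off-diagonal entries $1/(k-j)$ has norm at most
$\pi$. Therefore
\[
2\sum_{d=1}^N(N-d)\frac{\lambda^{d-1}}d=\sum_{j\ne k}\frac{(-1)^{k-j-1}}{k-j}[v_j,v_k]
\le\pi\sum_j\|v_j\|^2\le\frac{\pi N\rho}\lambda .
\]
We keep the terms with $d\le\nu$ and use $(1-d/N)\lambda^d\ge1-2d/\nu$. This gives
$\rho\ge\frac2\pi(\ln\nu-2)$, and the lower bound in (\ref{sub}) follows.

\begin{description}
\item[Case III)] \underline{The chain at the focal time}
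\end{description}

For $\lambda=1$ the chain has a cyclic symmetry, which yields the sharp constant. The
only linear relation among the $v_j$ is $\sum_jv_j=\sum_{j\ \rm odd}a_j=0$. So
$Lv_j=v_{j+1}$, with indices modulo $N$, defines a linear map. It is symplectic by
(\ref{br}), because $N$ is odd. Equation (\ref{br}) also gives
\[
\sum_{j=1}^N(-1)^jG_jv_k=(-1)^{k-1}\Big(v_k+2\sum_{j<k}v_j\Big).
\]
Evaluating on $a_1=v_1$ and $a_k=v_k+v_{k-1}$, we see that $\sum_j(-1)^jG_j=\tau=X_0$.
Since $LG_jL^{-1}=G_{j+1}$, it follows that
\begin{equation}
X_0+LX_0L^{-1}=-2G_1,\label{syl}
\end{equation}
and then $X_j=L^jX_0L^{-j}$ by (\ref{jump}). We average the inner product in (\ref{hyp})
over the powers of $L$. This makes $L$ orthogonal and keeps $\|X_0\|\le\rho$.

The vectors $\hat v_\phi=\sum_je^{i\phi(j-1)}v_j$, with $\phi=2\pi a/N$ and
$a=\pm1,\dots,\pm n$, satisfy $L\hat v_\phi=e^{-i\phi}\hat v_\phi$. They therefore form
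an orthogonal basis of $\mathbb C^{2n}$. We have $v_1=N^{-1}\sum_\phi\hat v_\phi$ and
$[v_1,\hat v_\psi]=i\tan(\psi/2)$. In this basis (\ref{syl}) is solved by
\[
(X_0)_{\phi\psi}=-i\,e^{i(\phi-\psi)/2}\,O_{\phi\psi}\tan\frac\psi2,\qquad
O_{\phi\psi}=\frac1{N\cos\frac{\phi-\psi}2}.
\]
Multiplied on the right by the unitary operator $\diag(i\,{\rm sgn}\,\psi)$, this matrix
becomes similar to the real symmetric matrix
\[
Y_{\phi\psi}=\Big|\tan\frac\phi2\tan\frac\psi2\Big|^{1/2}O_{\phi\psi}.
\]
Hence $\rho\ge\|Y\|$, where matrix norms are now Euclidean. Also $\|O\|\le1$, because
$e^{i(\phi-\psi)/2}O_{\phi\psi}=N^{-1}\sum_{d=0}^{N-1}(-1)^de^{i(\psi-\phi)d}$ is a
submatrix of $\diag((-1)^d)$ written in the Fourier basis.

We restrict $Y$ and $O$ to vectors that are odd in $\phi$. For $1\le a,b\le n$ put
\[
\mu_a=\frac2{N\sin(2\pi a/N)},\qquad
\xi_{ab}=\Big(\cot\frac{\pi a}N\cot\frac{\pi b}N\Big)^{1/2}.
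\]
The restricted matrices are
\begin{equation}
Y^-_{ab}=\frac{2\sqrt{\mu_a\mu_b}}{1-\xi_{ab}^4},\qquad O^-_{ab}=\xi_{ab}Y^-_{ab}.
\end{equation}
For $n=1$ we find $Y^-=\sqrt3$. With (\ref{one}) this shows that $U_1(1)=2/\sqrt3$. As
$K=1$ for the approximating systems, the constant $4/3$ in (\ref{jung}) is optimal.

For general $n$, all entries of $Y^--O^-$ are positive. If $a+b>n$, then $\xi_{ab}<1$
and
\begin{equation}
Y^-_{ab}-O^-_{ab}\ge2\sqrt{\mu_a\mu_b}\,(1-\xi_{ab})
\ge2\sqrt{\mu_a\mu_b}-\frac1a-\frac1b.\label{entry}
\end{equation}
Here we used $\sin(\pi a/N)\ge2a/N$, which gives
$2\sqrt{\mu_a\mu_b}\,\xi_{ab}\le N/(2ab)\le(a+b)/(ab)$. By Hardy's inequality
[\ref{hlp}], the matrix $a^{-1}1_{a+b>n}$ has norm at most $2$. Furthermore
\[
\mu_a\ge\tilde\mu_a=\frac1{\pi\min\{a,n+1-a\}},\qquad
\tilde\ell=\sum_a\tilde\mu_a\ge\frac2\pi\ln\frac n2.
\]
Reversing the index $b$ turns $\sqrt{\tilde\mu_a\tilde\mu_b}\,1_{a+b>n}$ into
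$\sqrt{\tilde\mu_a\tilde\mu_b}\,1_{b\le a}$. Divide $(0,\tilde\ell)$ into consecutive
intervals of lengths $\tilde\mu_a$. The last matrix then represents a step kernel that
dominates the kernel of integration on $L^2(0,\tilde\ell)$, so its norm is at least
$2\tilde\ell/\pi$. Now (\ref{entry}) gives
\[
\rho\ge\|Y^-\|\ge\frac{4\tilde\ell}\pi-5\ge\frac8{\pi^2}\ln\frac n2-5.
\]
This proves the lower bound in (\ref{crit}).

\section{Discussion}

The condition $m\omega=const$ of [\ref{lrs}] identifies the oscillators with $U=1$.
Formula (\ref{exact}) gives $U$ for all the others, and (\ref{jung}) locates it within
$16\%$ from the transfer matrix between two times. Up to the focal time, every single
oscillator has a state with $\Delta Q\,\Delta P\le\hbar/\sqrt3$. The same factor
$2/\sqrt3$ occurs in the uncertainty relation for three pairwise canonical observables
[\ref{kw}]. For $n=1$, the vectors $v_1,v_2,v_3$ of Case III form such a triple.

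For uncoupled modes the bound $\hbar/\sqrt3$ holds for every $n$, so the growth in
(\ref{crit}) is caused by coupling. It cannot be detected at two times, since $K=1$
throughout the range $\lambda\le1$. Thus $K$ decides whether $U$ is finite for every
$n$, but no inequality like (\ref{jung}) holds uniformly in $n$.

We have not optimized the additive constants in (\ref{crit}). We have also not
determined the leading constant in (\ref{sub}) when $(1-\lambda)^{-1}\ll n$, or the exact
exponential rate in (\ref{super}). Whether the chain is exactly the worst system for
each $n\ge2$ remains open.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

We prove (\ref{Lam})--(\ref{e2}). Let $c_i=4^{-i}\binom{2i}i$, so that
\[
(1-z^2)^{-1/2}=\sum_{i\ge0}c_iz^{2i},\qquad f(z)=(1+z)\sum_{i\ge0}c_iz^{2i}.
\]
Wallis' inequalities give $c_i^2\le1/(2i+1)$, and $c_i^2\le1/(\pi i)$ for $i\ge1$. We
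consider two choices of weights:
\[
\text{(a)}\ \ \tilde c_i=c_i1_{i<11n},\qquad\qquad
\text{(b)}\ \ \tilde c_i=c_i\lambda^i\quad(\lambda<1).
\]
In each case put $\Lambda=\sum_i\tilde c_i^2$; in case (a) this is one of Landau's
constants. We have $\Lambda\le1+\pi^{-1}(1+\ln11n)$ in case (a), and
$\Lambda\le1-\pi^{-1}\ln(1-\lambda)$ in case (b). The smaller value satisfies
(\ref{Lam}). We prove the estimates for both choices.

With respect to $E\mathcal H\oplus E^\perp\mathcal H$ write
\[
V=\begin{pmatrix}V_1&0\\V_{21}&V_2\end{pmatrix},\qquad
\mathsf D_1=(1-V_1^*V_1)^{1/2},\qquad\mathsf D_2=(1-V_2V_2^*)^{1/2}.
\]
(In this Appendix subscripts on $V$ label blocks.) By (\ref{pow}), the $k$th powers of
$V_1$ and $V_2$ have norm at most $\lambda^k$, and at most $2^{-k}$ for $k\ge22n$. Since
$\|\mathsf D_1x\|^2=\|x\|^2-\|V_1x\|^2$, telescoping gives
\begin{equation}
\sum_{k\ge0}\|\mathsf D_1V_1^kx\|^2\le\|x\|^2,\qquad
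\sum_{j\ge0}\|\mathsf D_2V_2^{*j}y\|^2\le\|y\|^2.\label{tel}
\end{equation}
For $\lambda<1$, summation by parts also gives
\begin{equation}
\sum_{k\ge0}\lambda^{-k}\|\mathsf D_1V_1^kx\|^2
=\|x\|^2+(1-\lambda)\sum_{k\ge1}\lambda^{-k}\|V_1^kx\|^2\le2\|x\|^2.\label{tel2}
\end{equation}

Let $y=EF^{-1}Zx$. As $EF=EFE$, we have $EFy=EZx$. Thus
$\|Zy\|^2=\langle Fy,y\rangle=\langle x,Zy\rangle$, which proves the first estimate in
(\ref{e1}).

Next, $E\Phi^{-1}=f(-V_1)E$, and (\ref{W}) applied to $V_1$ gives
$\|Zy\|=\|\mathsf D_1(1-V_1)^{-1}y\|$ on $E\mathcal H$. Since
$f(-z)/(1-z)=(1-z^2)^{-1/2}$,
\[
\|ZE\Phi^{-1}x\|\le\sum_ic_i\,\|\mathsf D_1V_1^{2i}Ex\|.
\]
In case (a), the terms with $i<11n$ contribute at most $\sqrt\Lambda\,\|x\|$ by
(\ref{tel}), and the others at most $\|x\|$. In case (b), the sum is at most
$\sqrt{2\Lambda}\,\|x\|$ by (\ref{tel2}). This proves the second estimate. The third
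follows on replacing $(V,E)$ by $(V^*,E^\perp)$, which leaves $W$ unchanged, and taking
adjoints.

We turn to (\ref{e2}). The lower left block of $V^k$ is
$\sum_{i+j=k-1}V_2^iV_{21}V_1^j$. Hence
\begin{equation}
E^\perp\Phi E\Phi^{-1}=\sum_{j,k\ge0}\eta_{jk}V_2^jV_{21}V_1^kE,\qquad
\sum_{j,k\ge0}\eta_{jk}z^jw^k=\frac{f(z)f(-w)-1}{z-w}.\label{ser}
\end{equation}
The operator series converge absolutely by (\ref{pow}). Because $f'=f/(1-z^2)$, the
operator $1+z\partial_z+w\partial_w$ turns the generating function into
$(1+zw)f'(z)f'(-w)$. Let $\varphi_j$ be the Taylor coefficients of $f'$, with
$\varphi_{-1}=0$. Then
\[
(j+k+1)\,\eta_{jk}=(-1)^k(\varphi_j\varphi_k-\varphi_{j-1}\varphi_{k-1}).
\]
Inserting $\varphi_{2i}=\varphi_{2i+1}=(2i+1)c_i$ and $\varphi_{2i-1}=2ic_i$, we find
that $|\eta_{jk}|$ is symmetric, with
\begin{equation}
|\eta_{2i,2l}|=c_ic_l,\qquad|\eta_{2i,2l+1}|=c_ic_l\,\frac{2l+1}{2i+2l+2},\qquad
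\eta_{2i+1,2l+1}=0.\label{eta}
\end{equation}

For any triangular contraction, $V_{21}=\mathsf D_2\Gamma\mathsf D_1$ with
$\|\Gamma\|\le1$. This is due to Sz.-Nagy and Foias; see [\ref{ff}]. By (\ref{tel}), any
sum $\sum\zeta_{jk}V_2^jV_{21}V_1^k$ therefore has norm at most that of the scalar matrix
$(|\zeta_{jk}|)$.

In case (a) we apply this to the terms of (\ref{ser}) with $j,k<22n$. As
$|\eta_{jk}|\le1$, the other terms contribute at most $2(22n+1)2^{1-22n}<1$. In case (b)
we apply it to the contraction $V/\lambda$, with $\zeta_{jk}=\lambda^{j+k+1}\eta_{jk}$.
In both cases it remains to show that the matrix (\ref{eta}), with $\tilde c$ in place of
$c$, has norm at most $4\Lambda/\pi+\pi/2$.

The entries $(2i,2l+1)$ with $l<i$ are at most $1/(2i+2l+2)$. By Hilbert's inequality,
they and their transposes form a matrix of norm at most $\pi/2$. With even and odd
indices separated, the rest is dominated entrywise by
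\[
\begin{pmatrix}\tilde c\,\tilde c^T&\mathsf B\\\mathsf B^T&0\end{pmatrix},\qquad
\mathsf B_{il}=\tilde c_i\tilde c_l\big(1_{l>i}+\tfrac12\delta_{il}\big).
\]
Divide $(0,\Lambda)$ into consecutive intervals of lengths $\tilde c_i^2$. This matrix is
then the compression to step functions of the operator
\[
(x,y)\longmapsto\Big(\int_0^\Lambda x+\int_t^\Lambda y,\ \ \int_0^tx\Big)
\]
on $L^2(0,\Lambda)^2$. The operator has a nonnegative symmetric kernel, and it has the
positive eigenfunction $\big(\cos\frac{\pi t}{4\Lambda},\sin\frac{\pi t}{4\Lambda}\big)$
with eigenvalue $4\Lambda/\pi$. By Schur's test its norm is $4\Lambda/\pi$. This proves
(\ref{e2}).

\section*{References}

\begin{enumerate}
\item \label{lewis}H.R. Lewis, Jr. and W.B. Riesenfeld, J. Math. Phys. \textbf{10} (1969) 1458.

\item \label{lrs}G. Landolfi, G. Ruggeri and G. Soliani, \textit{Amplitude and phase of time
dependent Hamiltonian systems under the minimum uncertainty condition},
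quant-ph/0307109 (2003).

\item \label{gl}M. Gianfreda and G. Landolfi, Adv. Math. Phys. \textbf{2012} (2012) 731602.

\item \label{kim}S.P. Kim, quant-ph/0309003 (2003).

\item \label{kimkim}J.K. Kim and S.P. Kim, quant-ph/9806096 (1998).

\item \label{olb}H. Olbermann, Class. Quantum Grav. \textbf{24} (2007) 5011.

\item \label{visser}M. Visser, Phys. Rev. \textbf{A59} (1999) 427; P. Boonserm and
M. Visser, arXiv:0801.0610 (2008).

\item \label{dodonov}V.V. Dodonov, arXiv:2603.07293 (2026).

\item \label{orl}M. Orlandini, B. Donelli, L. Buffoni and S. Gherardini, arXiv:2605.12124 (2026).

\item \label{simon}R. Simon, N. Mukunda and B. Dutta, Phys. Rev. \textbf{A49} (1994) 1567.

\item \label{bhatia}R. Bhatia, \textit{Positive Definite Matrices}, Princeton University
Press (2007), Chapter 4.

\item \label{jungref}H. Jung, J. Reine Angew. Math. \textbf{123} (1901) 241.

\item \label{rs}J. Robbin and D. Salamon, Topology \textbf{32} (1993) 827.

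\item \label{kato}T. Kato, J. Math. Soc. Japan \textbf{13} (1961) 246.

\item \label{douglas}R.G. Douglas, Proc. Am. Math. Soc. \textbf{17} (1966) 413.

\item \label{acampo}N. A'Campo, Comment. Math. Helv. \textbf{54} (1979) 318.

\item \label{hlp}G.H. Hardy, J.E. Littlewood and G. P\'olya, \textit{Inequalities},
Cambridge University Press (1952), Chapters 8 and 9.

\item \label{kw}S. Kechrimparis and S. Weigert, arXiv:1407.0083 (2014).

\item \label{ff}C. Foias and A.E. Frazho, \textit{The Commutant Lifting Approach to
Interpolation Problems}, Birkh\"auser (1990), Chapter IV.
\end{enumerate}

\end{document}
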